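\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lu}{\mathfrak{u}}
\newcommand{\Lv}{\mathfrak{v}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
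\newcommand{\Oev}{\Omega^{\mathrm{even}}}
\newcommand{\Ood}{\Omega^{\mathrm{odd}}}

\begin{document}

\title[Completing LR- and post-Lie algebra structures]{Completing LR-structures and post-Lie algebra structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burde, Dekimpe and Vercammen proved in characteristic zero that a Lie algebra with an LR-structure has a complete one. We prove this over every field. In characteristic zero we extend it to post-Lie algebra structures on pairs $(\Lg,\Ln)$ with $\Lg$ nilpotent of any class, the case of LR-structures being that of abelian $\Lg$. The extension replaces $\Lg$ by a contraction, and we show that this cannot be avoided, even for pairs of two-step nilpotent Lie algebras. Finally we construct a solvable Lie algebra which has a left symmetric structure, but no complete one.
\end{abstract}

\maketitle

\section{Introduction}

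An affine action of a Lie group with an open orbit is much easier to find than a simply transitive one. On the level of Lie algebras, an action of the first kind between groups of equal dimension is described by a bilinear product, and transitivity becomes a completeness condition on this product. We study when the existence of such a product implies the existence of a complete one. As usual we write $L(x)y=x\cdot y=R(y)x$.

\begin{defi}
Let $x\cdot y$ be a bilinear product on a Lie algebra whose commutator is the Lie bracket. It is a {\it left symmetric structure} if $L$ is a representation. It is an {\it LR-structure} if
\[
x\cdot(y\cdot z)=y\cdot(x\cdot z),\qquad (x\cdot y)\cdot z=(x\cdot z)\cdot y
\]
for all $x,y,z$. In both cases it is {\it complete} if all $R(x)$ are nilpotent.
\end{defi}

Two results of the desired kind are known.

\begin{thm}[Mizuhara \cite{MIZ}]\label{miz}
A complex nilpotent Lie algebra with a left symmetric structure has a complete left symmetric structure.
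\end{thm}

\begin{thm}[Burde, Dekimpe, Vercammen \cite{BDV}]\label{bdv}
In characteristic zero, a Lie algebra with an LR-structure has a complete LR-structure.
\end{thm}

Both theorems concern special cases of the following notion from \cite{BDV2}.

\begin{defi}
Let $\Lg$ and $\Ln$ be Lie algebras on the same vector space, with brackets $[x,y]$ and $\{x,y\}$. A {\it post-Lie algebra structure}, or {\it PA-structure}, on $(\Lg,\Ln)$ is a bilinear product such that $L\colon\Lg\to\Der(\Ln)$ is a homomorphism and
\begin{equation}\label{pa}
[x,y]=x\cdot y-y\cdot x+\{x,y\}.
\end{equation}
It is {\it complete} if all $L(x)$ are nilpotent.
\end{defi}

For abelian $\Lg$, a product $x\cdot y$ is a (complete) PA-structure exactly if $y\cdot x$ is a (complete) LR-structure on $\Ln$. For abelian $\Ln$, PA-structures are left symmetric structures on $\Lg$, and the two notions of completeness agree if $\Lg$ is nilpotent \cite{KIM,SEG}. A real PA-structure defines an action $G\to N\rtimes\Aut(N)$ of the simply connected groups. We call it {\it geometrically complete} if $G$ acts simply transitively on $N$. If $\Lg$ and $\Ln$ are nilpotent, this is equivalent to completeness \cite[Theorem 3.1]{BDD1}.

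Later work has dealt with the completeness of a given structure. Burde, Ender and Moens \cite{BEM} found classes of pairs on which it is automatic, and Der\'e and Origlia \cite{DO} characterized geometric completeness for nilpotent $\Ln$. We return to the existence question and obtain the following results.

\begin{itemize}
\item[(1)] Theorem \ref{bdv} holds over every field, and the complete product is given by a canonical formula (Theorem \ref{lr}).
\item[(2)] Let $(\Lg,\Ln)$ have a PA-structure, with $\Lg$ nilpotent. If $\{\Ln,\Ln\}$ centralizes the last term $\Ln^\infty$ of the lower central series, then $(\Lg^c,\Ln)$ has a complete PA-structure for a contraction $\Lg^c$ of $\Lg$. Over $\R$, a geometrically complete structure is obtained in the same way for {\it every} $\Ln$ (Theorem \ref{main}). For abelian $\Lg$ the first statement is exactly Theorem \ref{bdv}.
\item[(3)] One would like to take $\Lg^c\cong\Lg$ in (2), and to drop the condition on $\Ln$ for completeness. Neither is possible, already for two-step nilpotent $\Lg$ (Theorem \ref{twostep} and Proposition \ref{hyp}).
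\item[(4)] Theorem \ref{miz} is false for solvable Lie algebras (Corollary \ref{solv}).
\end{itemize}

The question behind (4) is recalled in the introduction of \cite{BDV}. To our knowledge it was open for solvable Lie algebras. We answer it by showing that every nonzero nilpotent Lie algebra is a Cartan subalgebra of a solvable Lie algebra with a left symmetric structure, and then using Benoist's example \cite{BEN}. We have not tried to minimize the dimensions of our examples.

\medskip

All algebras are finite-dimensional over a field $k$, which has characteristic zero except in Section 2. We use freely the Fitting decomposition $M=M_0\oplus M_1$ of a module over a nilpotent Lie algebra, where $M_0$ is the largest submodule on which the action is nilpotent \cite{JAC}. It commutes with field extensions. In characteristic zero, $M_1$ splits over $\ov k$ into the generalized weight spaces of the nonzero weights, and all cohomology with values in $M_1$ vanishes, see \cite[Proposition 3.1]{BDV}.

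\section{LR-algebras}

The proof of Theorem \ref{bdv} in \cite{BDV} uses weight spaces and traces, and then lifts a product from a nilpotent quotient by \cite[Corollary 5.2]{BDD}. A single Fitting decomposition turns out to suffice.

\begin{thm}\label{lr}
Let $x\cdot y$ be an LR-structure on a Lie algebra $A$ over an arbitrary field. Let $A=A_0\oplus A_1$ be the Fitting decomposition for the commuting operators $R(x)$. Then
\[
(x+a)\circ(y+b)=x\cdot y-b\cdot x\qquad (x,y\in A_0,\ a,b\in A_1)
\]
is a complete LR-structure on $A$. It is invariant under all automorphisms of $(A,\cdot)$, and it equals the given product if that is complete.
\end{thm}

\begin{proof}
Both $A_0$ and $A_1$ are right ideals, and $A_1=A_1\cdot A$. The identity $x(ay)=a(xy)$ shows that $A_1$ is also a left ideal. Hence $A_0\cdot A_1\subseteq A_0\cap A_1=0$. As observed in \cite{BDD}, any two products commute:
\[
(xy)(uv)=(x(uv))y=(u(xv))y=(uy)(xv)=x((uy)v)=x((uv)y)=(uv)(xy).
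\]
So $[A_1,A_1]=0$, and $[x,b]=-b\cdot x$ for $x\in A_0$, $b\in A_1$. Therefore the commutator of $\circ$ is the Lie bracket.

Let $u=x+a$, $v=y+b$, $w=z+c$ with $x,y,z\in A_0$ and $a,b,c\in A_1$. Since $c(xy)=x(cy)\in A_0\cdot A_1=0$, we get
\[
u\circ(v\circ w)=x(yz)+(cy)x,\qquad (u\circ v)\circ w=(xy)z.
\]
The first expression is symmetric in $u,v$ and the second in $v,w$. So $\circ$ is an LR-structure. For $m\ge2$, the $m$-th power of the right multiplication by $v$ sends $u$ to $R(y)^mx$, which is zero for large $m$. The last two claims hold because automorphisms preserve $A_0$ and $A_1$, and because $A_1=0$ for a complete product.
\end{proof}

\begin{rem}
The proof applies without change to Lie algebras of finite length over a commutative ring, for instance to finite Lie rings.
\end{rem}

\section{Nilpotent Lie algebras}

In this section $x\cdot y$ is a PA-structure on $(\Lg,\Ln)$ and $\Lg$ is nilpotent. Then $\Ln$ is solvable \cite[Proposition 4.3]{BDV2}. Here and in Section 4, $\ad$ refers to $\Ln$. We write $\Ln^i$ for the terms of its lower central series and $\Lu$ for its nilradical. Every derivation of $\Ln$ maps $\Ln$ into $\Lu$, see \cite{JAC}.

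A linear map $L\colon\Ln\to\Der(\Ln)$ defines a PA-structure exactly if $x\mapsto(x,L(x))$ is a homomorphism $\Lg\to\Ln\rtimes\Der(\Ln)$. In particular
\[
L'(x)=L(x)+\ad x
\]
is a second representation of $\Lg$. By \eqref{pa}, every $L(\Lg)$-invariant subalgebra of $\Ln$ is a subalgebra of $\Lg$.

The {\it contraction} of $\Lg$ along a subalgebra $\Lm$ is the semidirect product $\Lg^c=\Lm\ltimes\Lg/\Lm$, in which $\Lg/\Lm$ is an abelian ideal \cite{IW}. It is the limit of the brackets obtained by rescaling a complement of $\Lm$. So it satisfies all identities of $\Lg$, and its nilpotency class and derived length are at most those of $\Lg$.

\begin{lem}\label{constr}
Let $\Ln=\Lm\oplus V$ be an $L(\Lg)$-invariant decomposition, where $\Lm$ is a subalgebra of $\Ln$ and $\{\Lm,V\}\subseteq V$.
\begin{itemize}
\item[(a)] For $x\in\Lm$, the operator $L'(x)$ is nilpotent on $V$. The contraction of $\Lg$ along $\Lm$ is $\Lg^c=\Lm\ltimes_{L'}V$.
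\item[(b)] Assume that $\{V,V\}=0$ and $V=P\oplus Q$, where $P,Q$ are $L(\Lm)$-invariant ideals of $\Ln$ with $\{\{\Lm,\Lm\},Q\}=0$. Let $\pi_Q$ be the projection onto $Q$ along $\Lm\oplus P$. Then
\[
L^c(x+p+q)=L(x)+(\ad x)\pi_Q-\ad q\qquad(x\in\Lm,\ p\in P,\ q\in Q)
\]
defines a PA-structure on $(\Lg^c,\Ln)$.
\end{itemize}
\end{lem}

\begin{proof}
For $x\in\Lm$ and $b\in V$ we have $[x,b]=L'(x)b-b\cdot x$ with $b\cdot x\in\Lm$. So $L'(x)|_V$ is the adjoint action of $x$ on $\Lg/\Lm$. This proves (a).

In (b), the map $(\ad x)\pi_Q$ is a derivation because $\{\{\Lm,\Lm\},Q\}=0$. Put $\hat y=(y,L^c(y))\in\Ln\rtimes\Der(\Ln)$. For every element $(y,D)$ of this algebra,
\[
[(y,D),\hat p]=(\{y,p\}+Dp,0),\qquad [(y,D),\hat q]=(Dq,-\ad Dq).
\]
Hence the elements $\hat b$ with $b\in V$ commute, and $[\hat x,\hat b]=\widehat{L'(x)b}$ for $x\in\Lm$. The restriction of $L^c$ to $\Lm$ is the representation given by $L$ on $\Lm\oplus P$ and by $L'$ on $Q$. So $[\hat x,\hat y]=\widehat{[x,y]}$ for $x,y\in\Lm$. Thus $y\mapsto\hat y$ is a homomorphism on $\Lg^c$.
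\end{proof}

To apply the lemma we need abelian ideals. They come from the following observation.

\begin{lem}\label{indep}
Let $k=\ov k$, and let a solvable Lie algebra $\Lh$ act on $M=\bigoplus M_\la$, where all composition factors of the submodule $M_\la\neq0$ have the character $\la$. If $Sv=M$ for a subspace $S\subseteq\Lh$ and some $v\in M$, then the restrictions $\la|_S$ are linearly independent.
\end{lem}

\begin{proof}
Choose a one-dimensional quotient of each $M_\la$, and let $v_\la$ be the image of $v$ in it. The map $x\mapsto(\la(x)v_\la)_\la$ on $S$ is surjective.
\end{proof}

From now on $\Ln=\Ln_0\oplus V$ is the Fitting decomposition for $L(\Lg)$. Over $\ov k$ the weight spaces satisfy $\{\Ln_\la,\Ln_\mu\}\subseteq\Ln_{\la+\mu}$. In particular $\Ln_0$ is a subalgebra and $\{\Ln_0,V\}\subseteq V$.

\begin{prop}\label{nilpair}
Let $k=\ov k$ and let $\Ln$ be nilpotent. Then $V$ is an abelian ideal of $\Ln$, and there is a $v\in V$ with $b\cdot v=b$ for all $b\in V$.
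\end{prop}

\begin{proof}
Let $\Ls=\Ln\rtimes_L\Lg$ and $\Lh=\Ln_0\rtimes\Lg$, so that $\Ls=\Lh\oplus V$ and $[\Lh,V]\subseteq V$. We extend $\ad$ to $\Ls$. By \eqref{pa}, $\Gamma=\{(x,x)\mid x\in\Lg\}$ is a subalgebra, and $\Ls=\Gamma+\Lh$.

We claim that $e^{\ad v}\Gamma\subseteq\Lh$ for some $v\in V$. Suppose that $e^{\ad v}\Gamma\subseteq\Lh+\Ln^i$, which holds for $i=1$ and $v=0$. Let $c(x)\in V\cap\Ln^i$ be the $V$-component of $e^{\ad v}(x,x)$. Since $\Ln$ acts trivially on $\Ln^i/\Ln^{i+1}$, the map $c$ is a $1$-cocycle of $\Lg$ with values in $(V\cap\Ln^i)/(V\cap\Ln^{i+1})$. This module has only nonzero weights. So $c(x)\equiv x\cdot v'$ for some $v'\in V\cap\Ln^i$. Modulo $\Ln^{i+1}$ we have
\[
e^{\ad(v+v')}(x,x)\equiv e^{\ad v}(x,x)-x\cdot v',
\]
so that $e^{\ad(v+v')}\Gamma\subseteq\Lh+\Ln^{i+1}$. The claim follows by induction.

Consequently $\Ls=\Lh+e^{-\ad v}\Lh$. For $y\in\Lh$ we have $e^{-\ad v}y=y+\psi(\ad v)[y,v]$, where $\psi(t)=(1-e^{-t})/t$. Hence $\Ls=\Lh+\psi(\ad v)[\Lh,v]$. Comparing dimensions gives $[\Lh,v]=V$. As $\Ln_0$ acts nilpotently, Lemma \ref{indep} shows that the nonzero weights of $L(\Lg)$ are linearly independent. So the sum of two of them is never a weight and never zero. Therefore $\{V,V\}=0$, and $V$ is an ideal. Finally, for $b\in V$ we get $e^{\ad v}(b,b)=(b-b\cdot v,b)\in\Lh$, which means $b\cdot v=b$.
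\end{proof}

For general $\Ln$, let $\Ln=\Lm\oplus W$ be the Fitting decomposition for $L(\Lu)$. Over $\ov k$, the subalgebra $\Lm$ is the sum of the $\Ln_\la$ with $\la|_\Lu=0$, and $W$ is the sum of the other weight spaces. Since $L(\Lg)\Ln\subseteq\Lu$, we have $W\subseteq V\subseteq\Lu$.

\begin{prop}\label{general}
We have $\{V,W\}=0$, and $W$ is an abelian ideal of $\Ln$.
\end{prop}

\begin{proof}
We may assume $k=\ov k$. The product restricts to a PA-structure on a pair of nilpotent Lie algebras with underlying space $\Lu$, whose Fitting one-component is $W$. By Proposition \ref{nilpair}, $\{W,W\}=0$ and $L(W)v=W$ for some $v\in W$. By Lemma \ref{indep}, distinct weights of $L(\Lg)$ on $W$ have distinct restrictions to $\Lu$. If $\la$ is such a weight, and $\mu\ne0$ vanishes on $\Lu$, then $\la+\mu$ is therefore not a weight. Hence $\{V,W\}=0$. Also $\{\Ln_0,W\}\subseteq W$.
\end{proof}

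We can now prove our extension of Theorem \ref{bdv}.

\begin{thm}\label{main}
Let $(\Lg,\Ln)$ admit a PA-structure, where $\Lg$ is nilpotent.
\begin{itemize}
\item[(a)] For some contraction $\Lg^c$ of $\Lg$, the pair $(\Lg^c,\Ln)$ admits a PA-structure in which $L^c(x)$ is nilpotent for all $x$ in the nilradical of $\Ln$. For $k=\R$ this structure is geometrically complete.
\item[(b)] Assume that $\{\{\Ln,\Ln\},\Ln^\infty\}=0$, for example that $\Ln$ is nilpotent or two-step solvable. Then for some contraction $\Lg^c$ of $\Lg$, the pair $(\Lg^c,\Ln)$ admits a complete PA-structure.
\end{itemize}
\end{thm}

\begin{proof}
(a) Apply Lemma \ref{constr} to $\Ln=\Lm\oplus W$, with $P=W$ and $Q=0$. Then $L^c(x+b)=L(x)$ for $x\in\Lm$, $b\in W$. Let $x\in\Lm\cap\Lu$. The operator $L(x)$ is nilpotent on $\Lm$ by the definition of $\Lm$. It agrees with $L'(x)$ on each quotient $\Lu^i/\Lu^{i+1}$, so it is nilpotent on $W$ by Lemma \ref{constr}(a). Since $\Lu=(\Lm\cap\Lu)\oplus W$, the first claim follows.

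Let $k=\R$, and let $U\subseteq N$ be the connected subgroup of $\Lu$. Since $L^c(x)\Ln\subseteq\Lu$, the group $G^c$ acts transitively by translations on $N/U$. The structure restricts to a complete one on $\Lu$, so the corresponding subgroup of $G^c$ is transitive on $U$ by \cite[Theorem 3.1]{BDD1}. Hence $G^c$ is transitive on $N$. The orbit map is then a covering of the simply connected space $N$, and so it is bijective.

(b) Let $V=P\oplus Q$ be the Fitting decomposition for $L(\Ln_0)$, where $P$ is the nilpotent part. For $x\in\Ln_0$, the operator $L'(x)$ is nilpotent on $V$, and it agrees with $L(x)$ on each $\Ln^i/\Ln^{i+1}$. So $L(\Ln_0)$ acts nilpotently on the image of $V$ in $\Ln/\Ln^\infty$. This gives $Q\subseteq\Ln^\infty$. By the hypothesis, $\{\Ln,\Ln\}$ centralizes $Q$. In particular $Q$ is abelian.

As $\Ln=\Ln_0+\Lu$, a nonzero weight cannot vanish on both $\Ln_0$ and $\Lu$. Thus $V=W+Q$, and $V$ is abelian by Proposition \ref{general}. Over $\ov k$, both $P$ and $Q$ are sums of weight spaces $\Ln_\la$. So they are stable under $\ad\Ln_0$, and hence are ideals of $\Ln$.

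Now apply Lemma \ref{constr} to $\Ln=\Ln_0\oplus P\oplus Q$. The operator $L^c(x+p+q)$ preserves $V$. It acts as $L(x)$ on $P$ and on $\Ln/V\cong\Ln_0$, and as $L'(x)$ on $Q$. All three operators are nilpotent, so the new structure is complete.
\end{proof}

If $\Lg$ is abelian, then $\Lg^c=\Lg$, and $\Ln$ is two-step solvable by \cite{BDD}. So part (b) contains Theorem \ref{bdv}. Part (a) has the following geometric form.

\begin{cor}
Let $N$ be a connected, simply connected Lie group. If a connected nilpotent Lie group of class $c$ and of dimension $\dim N$ acts affinely on $N$ with an open orbit, then a nilpotent Lie group of class at most $c$ acts affinely and simply transitively on $N$.
\end{cor}

\begin{proof}
After conjugation by a translation, the orbit of the identity is open. The derivative of the action is then a PA-structure, and Theorem \ref{main}(a) applies.
\end{proof}

\section{Two-step nilpotent Lie algebras}

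In Theorems \ref{miz} and \ref{bdv} both Lie algebras are kept fixed. We show that this is impossible in general.

\begin{thm}\label{twostep}
There is a pair $(\Lg,\Ln)$ of two-step nilpotent Lie algebras which admits a PA-structure, such that no pair $(\wt\Lg,\Ln)$ with $\wt\Lg\cong\Lg$ admits a complete PA-structure.
\end{thm}

\begin{proof}
{\it Step 1: The pair.} Let $d=20$ and $r=\binom d2=190$. Let $X$ have the basis $x_1,\dots,x_d$. Let $\Lambda=k\oplus X\oplus\Lambda^2X$ be the exterior algebra modulo degree $3$, and put $\Lambda_+=X\oplus\Lambda^2X$. Define
\[
B=\Lambda\otimes k[\ep,\ep']/(\ep,\ep')^2=\Lambda\oplus\ep\Lambda\oplus\ep'\Lambda,
\]
and put $\theta_i=\ep x_i$ for $i\le d$, $\theta_{d+1}=\ep$ and $\theta_{d+2}=\ep'$. Let $A$ have the basis $a_i$, and let $C$ have the basis $w_i,z_i$, where $1\le i\le d+2$. The nonzero brackets of $\Ln=A\oplus B\oplus C$ are
\[
\{a_i,b\}=\theta_ib\quad(b\in B),\qquad\{a_i,w_i\}=z_i.
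\]
This algebra is two-step nilpotent, and $B\oplus C$ is an abelian ideal.

For $b\in B$ let $\rho_b$ be the derivation of $\Ln$ which is right multiplication by $b$ on $B$ and zero on $A\oplus C$. Put
\[
L(a+b+c)=\rho_b-\ad(b+c)\qquad(a\in A,\ b\in B,\ c\in C).
\]
In the bracket defined by \eqref{pa}, the space $A\oplus C$ is central and $[b,b']=b'b-bb'$. Moreover $[L(b),L(b')]=\rho_{[b,b']}-\ad[b,b']$, the operators $L(c)$ commute with all $L(y)$, and $L(a)=0$. So we have a PA-structure on a pair $(\Lg,\Ln)$. The algebra $\Lg$ is two-step nilpotent, its center has codimension $3d$, and $\dim[\Lg,\Lg]=3r$.

\medskip
{\it Step 2: Nilpotent derivations of $\Ln$.} Let $J=A\oplus\ep\Lambda\oplus\ep'\Lambda\oplus C$, and let $\pi\colon\Ln\to\Ln/J=\Lambda$ be the projection. We claim that every nilpotent derivation $D$ preserves $J$ and acts on $\Lambda$ as right multiplication by an element of $\Lambda_+$. Write $\al(y)$ and $\be(y)$ for the components of $Dy$ in $A$ and in $\Lambda$. Both vanish on $\{\Ln,\Ln\}$, which is spanned by $\ep\Lambda$, $\ep'\Lambda$ and the $z_i$.

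Applying $D$ to $\{w_j,b\}=0$, with $b\in\Lambda$, gives $\{\al(w_j),b\}=\{\al(b),w_j\}$. The left side lies in $B$ and the right side in $C$, so both vanish. Hence $\al(w_j)=0$ and $\al(b)=0$.

Next apply $D$ to $\{a_i,w_j\}=0$ for $i\ne j$. The coefficient of $z_j$ shows that $\al|_A$ is diagonal. Being nilpotent, it is zero, so $D\Ln\subseteq B\oplus C$. The component in $B$ gives $\theta_i\be(w_j)=0$ for all $i\ne j$. We can take $\theta_i\in\{\ep,\ep'\}$, so $\be(w_j)=0$.

From $\{a_i,a_{d+2}\}=0$ we get $\ep'\be(a_i)=\theta_i\be(a_{d+2})$. For $i\le d+1$ the two sides lie in $\ep'\Lambda$ and $\ep\Lambda$. Thus $\be$ vanishes on $A$, and $DJ\subseteq J$.

Finally, $\{a_i,b\}=\{a_{d+1},x_ib\}$ for $i\le d$ and $b\in\Lambda$. This gives $x_i\be(b)=\be(x_ib)$, so $\be(b)=b\be(1)$. Nilpotency forces $\be(1)\in\Lambda_+$.

\medskip
{\it Step 3: The contradiction.} Suppose that $(\wt\Lg,\Ln)$ has a complete PA-structure, with $\wt\Lg\cong\Lg$. By Step 2 and \eqref{pa} there is a linear map $\gamma\colon\wt\Lg\to\Lambda_+$ with
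\[
\pi([y,y'])=\pi(y')\gamma(y)-\pi(y)\gamma(y').
\]
Choose $e$ with $\pi(e)=1$, and put $s(y)=\pi([e,y])=\pi(y)\gamma(e)-\gamma(y)\in\Lambda_+$. Commutators in $\Lambda$ are annihilated by $\gamma(e)$. So eliminating $\gamma(y)$ and $\gamma(y')$ yields
\begin{equation}\label{ss}
\pi([y,y'])=\pi(y)s(y')-\pi(y')s(y).
\end{equation}
Replacing $y$ by the central element $[e,y]$ gives $s(y)s(y')=0$. Hence the projection of $S=s(\wt\Lg)$ to $X$ lies in a line $kx$. Also $\dim S\le3d$, because $s$ vanishes on the center. By \eqref{ss}, $\pi([\wt\Lg,\wt\Lg])$ is contained in $S+X\wedge x$, which has dimension at most $4d-1$. Since $\dim J=5d+8+2r$, we obtain
\[
3r\le(5d+8+2r)+(4d-1).
\]
This says $190\le187$, which is absurd.
\end{proof}

Together with Theorems \ref{miz} and \ref{bdv}, this determines the exact range of nilpotency classes in which no contraction is needed.

\begin{cor}
Let $c,c'\ge1$, and consider all complex pairs $(\Lg,\Ln)$ of nilpotent Lie algebras of classes at most $c$ and $c'$. The existence of a PA-structure always implies the existence of a complete one on a pair $(\wt\Lg,\Ln)$ with $\wt\Lg\cong\Lg$ if and only if $c=1$ or $c'=1$.
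\end{cor}

The next example shows that the hypothesis in Theorem \ref{main}(b) cannot be omitted.

\begin{prop}\label{hyp}
There is an $18$-dimensional pair $(\Lg,\Ln)$ with a PA-structure, where $\Lg$ is two-step nilpotent, such that no pair $(\wt\Lg,\Ln)$ with $\wt\Lg$ nilpotent of class at most $2$ admits a complete PA-structure.
\end{prop}

\begin{proof}
On $M=k[t]/(t^4)\oplus k[t]/(t^3)$ consider the operators
\[
S(f,g)=((1+t)f,(1+t)g),\quad T(f,g)=(0,f'),\quad Z(f,g)=(0,f).
\]
Then $[T,S]=Z$, and $Z$ commutes with $S$ and $T$. Let $\Lh$ have the basis $e_1,\dots,e_4$, with nonzero brackets $\{e_1,e_2\}=e_3$ and $\{e_1,e_3\}=e_4$. It acts on two copies $M_1,M_2$ of $M$, the basis acting by $(T,S,Z,0)$ on $M_1$ and by $(S,T,-Z,0)$ on $M_2$. Let $\rho$ be the representation on $I=M_1\oplus M_2$, and let $\Ln=\Lh\ltimes I$. Then $I=\Ln^\infty$.

As a vector space, $\Ln$ is the direct sum of the two-step nilpotent subalgebras $\La=ke_1+M_1$ and $\Lb=\langle e_2,e_3,e_4\rangle+M_2$. As for any such decomposition, $L(a+b)=-\ad b$ is a PA-structure with $\Lg\cong\La\oplus\Lb$.

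Let $D$ be a nilpotent derivation of $\Ln$, inducing $\delta$ on $\Lh=\Ln/I$. On $I$ we have $[D,\rho(x)]=\rho(\delta x)$. So repeated commutators with $\rho(e_1)$ annihilate $D|_I$, and $D$ preserves the generalized eigenspaces $M_1,M_2$ of $\rho(e_1)$. Taking traces on $M_1$ and $M_2$ gives $\delta\Lh\subseteq\langle e_3,e_4\rangle$, and hence $\delta e_3\in ke_4$. On $M_i$ we thus have $[D,Z]=0$ and $[D,S],[D,T]\in kZ$. So $D$ acts on $\ov M_i=M_i/ZM_i=k[t]/(t^4)$ and on $ZM_i$ as multiplication by one polynomial $p$. Then $[D,T]=-p'Z$, so $p'$ is constant. As $D$ is nilpotent, $p=\al_i(D)t$ with a scalar $\al_i(D)$. If $\al_1(D)=\al_2(D)=0$, then $\delta\Lh\subseteq ke_4$.

Since $H^0(\Lh,I)=H^1(\Lh,I)=0$, every derivation $D$ of $\Ln$ is uniquely of the form $\ad w(D)+D_0$ with $w(D)\in I$ and $D_0\Lh\subseteq\Lh$. We have $w([D,D'])=Dw(D')-D'w(D)$, and $w(\ad x)=x$ for $x\in I$.

Suppose now that $(\wt\Lg,\Ln)$ has a complete PA-structure, with $\wt\Lg$ of class at most $2$. Fix $i$, put $\al(x)=\al_i(L(x))$, and let $\ov w$ be the image of $w$ in $\ov M_i$. The representation $L'$ on $\ov M_i$ has a single weight, which is nonzero. So the cocycle $\ov w(L'(x))$ equals $L'(x)v$ for some $v\in\ov M_i$. For $x\in M_i$ with $\al(x)=0$, this gives $\ov w(L(x))=-\ov x$. We can choose such an $x$ with $t^2\ov x\ne0$, since the kernel of $t^2$ has codimension $2$. The form $\al$ vanishes on commutators. If $\al(a)=1$ for some $a$, the cocycle identity gives
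\[
\ov w(L([a,[a,x]]))=-t^2\ov x\ne0,
\]
which is impossible. So $\al=0$ for $i=1,2$.

Hence all $L(x)$ induce derivations of $\Lh$ with image in $ke_4$. These vanish on $e_3,e_4$ and commute with each other. By \eqref{pa}, $u=[e_1,e_2]$ lies in $e_3+ke_4+I$. Also $L(u)=[L(e_1),L(e_2)]$ induces zero on $\Lh$. Therefore $[e_1,u]\equiv e_4$ modulo $I$, a contradiction.
\end{proof}

\section{Solvable Lie algebras}

We now turn to left symmetric structures. The obstruction to completeness that we use is contained, over $\C$, in Gichev's canonical decomposition \cite{GIC}. We include a short proof.

\begin{lem}\label{cartan}
Let $\Lg$ admit a complete left symmetric structure, and let $x_0\in\Lg$. Then the Fitting null component $\Lg_0$ of $\ad x_0$ admits a left symmetric structure.
\end{lem}

\begin{proof}
The formula $\rho(y)(v,s)=(y\cdot v+sy,0)$ defines a representation of $\Lg$ on $M=\Lg\oplus k$. Let $M=M_0\oplus M_1$ and $\Lg=\Lg_0\oplus\Lg_1$ be the Fitting decompositions for $x_0$. Since $M_1\subseteq\Lg$, the space $M_0$ contains an element $m=(v,1)$. The cocycle $c(y)=\rho(y)m=y+R(v)y$ is a bijection $\Lg\to\Lg$ by completeness. It maps $\Lg_0$ into $M_0\cap\Lg$ and $\Lg_1$ into $M_1$. So it maps $\Lg_0$ bijectively onto the $\Lg_0$-module $M_0\cap\Lg$. Then $y*y'=c^{-1}(\rho(y)c(y'))$ is a left symmetric structure on $\Lg_0$.
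\end{proof}

Our aim is to realize an arbitrary nilpotent Lie algebra $\Lh\ne0$ as such a null component when the structure is not complete. We start from the usual realization of $\Lh$ by polynomial vector fields, and make it affine by adding variables, one coordinate at a time. The new variables come from the Koszul complex and Cartan's homotopy formula.

Let $W$ be a vector space with linear coordinates $X_i$ of integral weights $\nu_i\ge0$, and let $E=\sum\nu_iX_i\,\partial/\partial X_i$. Give both $X_i$ and $dX_i$ the weight $\nu_i$ and the degree $1$. For $N,D\ge0$ let $\Omega=\Oev\oplus\Ood$ be the finite-dimensional space of polynomial differential forms of weight at most $N$ and degree at most $D$. For $w\in W$ put
\[
e_w=\sum(X_i-w_i)\,\partial/\partial X_i,\qquad\Delta_w=d+\iota(e_w),
\]
where $\iota$ denotes contraction. The operator $\Delta_w$ preserves $\Omega$, reverses parity, and depends affinely on $w$. We write $\omega_0$ for the $0$-form component of a form $\omega$, and $\CL_\eta$ for the Lie derivative.

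\begin{lem}\label{koszul}
The map $\Delta_w\colon\Ood\to\Oev$ is injective, and its image is the hyperplane of all $\omega$ with $\omega_0(w)=0$. For every affine vector field $\eta$ on $W$ we have
\begin{equation}\label{equiv}
\partial_{\eta(w)}\Delta_w+\CL_\eta\Delta_w=\Delta_w\CL_\eta,
\end{equation}
where $\partial_{\eta(w)}$ is the derivative with respect to $w$ in the direction $\eta(w)$.
\end{lem}

\begin{proof}
We have $\Delta_w^2=\CL_{e_w}$. This operator multiplies a form by its degree in coordinates centered at $w$, so its kernel consists of the constants. Hence $\Delta_w$ is injective on $\Ood$, and $\dim\Oev\le\dim\Ood+1$. The image of $\Ood$ lies in the given hyperplane, so it equals this hyperplane. The bracket $[\eta,e_w]$ is the constant field $\eta(w)$. Thus $[\CL_\eta,\Delta_w]=\iota(\eta(w))=-\partial_{\eta(w)}\Delta_w$.
\end{proof}

Let $\dim\Lh=n+1$. Choose a linear form $\chi$ vanishing on $[\Lh,\Lh]$ and an element $x_0$ with $\chi(x_0)=1$. Choose a basis $b_1,\dots,b_n$ of $\ker\chi$ with $[\Lh,b_i]\subseteq\langle b_{i+1},\dots,b_n\rangle$. The unipotent group $H$ of $\Lh$ acts on $H/\exp(kx_0)\cong\exp(\ker\chi)$. In exponential coordinates $z_1,\dots,z_n$, the Baker--Campbell--Hausdorff formula shows that the infinitesimal action is a homomorphism
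\[
x\mapsto\zeta_x=\sum_{i=1}^nP_{x,i}(z_1,\dots,z_{i-1})\,\partial/\partial z_i
\]
with polynomials $P_{x,i}$. The field $\zeta_x$ vanishes at $0$ only for $x\in kx_0$.

\begin{prop}\label{linear}
For $0\le j\le n$ there are a space $W$ with a field $E$ as above, a coordinate $f$ of weight $1$, a homomorphism $x\mapsto\xi_x$ from $\Lh$ to the affine vector fields on $W$, a Lie algebra $\Lv$ of affine vector fields on $W$, and functions $Z_1,\dots,Z_j\in k[W][1/f]$ with the following properties.
\begin{itemize}
\item[(a)] We have $[E,\xi_x]=0$ and $[\xi_x,\Lv]\subseteq\Lv$, and $\Lv$ is spanned by eigenvectors of $\ad E$ with negative integral eigenvalues.
\item[(b)] The fields $\xi_x$ and the elements of $\Lv$ annihilate $f$.
\item[(c)] The field $E$ and the elements of $\Lv$ annihilate all $Z_i$, and $\xi_xZ_i=P_{x,i}(Z_1,\dots,Z_{i-1})$.
\item[(d)] We have $\dim W=\dim\Lv+j+1$. There is a point $o\in W$ with $f(o)=1$ and all $Z_i(o)=0$, at which no nonzero element of $\Lv$ vanishes.
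\end{itemize}
\end{prop}

\begin{proof}
For $j=0$ take $W=k$ with coordinate $f$, and $\xi=0$, $\Lv=0$. Suppose that the data are given for some $j<n$. Choose $N$ such that all functions
\[
q_x=f^NP_{x,j+1}(Z_1,\dots,Z_j),\qquad x\in\Lh,
\]
are polynomials, and let $D$ bound their degrees. By (b), (c), and the fact that $\zeta$ is a homomorphism,
\begin{equation}\label{q}
Eq_x=Nq_x,\qquad\Lv q_x=0,\qquad q_{[x,y]}=\xi_xq_y-\xi_yq_x.
\end{equation}
Form $\Omega$ with these $N$ and $D$, so that $q_x\in\Oev$. Put $W'=W\oplus\Oev$, with points $(w,\omega)$.

Let $\eta$ lie in the span of $E$, the $\xi_x$ and $\Lv$. By (a), $\CL_\eta$ does not raise weights, so it preserves $\Omega$. Define affine vector fields on $W'$ by
\begin{align*}
\wt\eta(w,\omega)&=(\eta(w),-\CL_\eta\omega),& F(w,\omega)&=(0,\omega),\\
\tau_q(w,\omega)&=(0,f(w)q),& \sigma_\phi(w,\omega)&=(0,\Delta_w\phi),
\end{align*}
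where $q\in\Omega$ is a $0$-form and $\phi\in\Ood$. The map $\eta\mapsto\wt\eta$ is a homomorphism, and $F$ commutes with all $\wt\eta$. The fields $\tau_q$ and $\sigma_\phi$ commute with each other, and $\ad F$ acts on them as $-1$. If $\eta f=\kappa f$ with $\kappa\in k$, then
\begin{equation}\label{br}
[\wt\eta,\tau_q]=\tau_{\kappa q+\eta q},\qquad[\wt\eta,\sigma_\phi]=\sigma_{\CL_\eta\phi}.
\end{equation}
The second formula is \eqref{equiv}. Now put
\begin{align*}
E'&=\wt E+(N+1)F,&\xi'_x&=\wt\xi_x+\tau_{q_x},\\
\Lv'&=\wt\Lv+\{\sigma_\phi\mid\phi\in\Ood\},& Z_{j+1}(w,\omega)&=\omega_0(w)/f(w)^{N+1}.
\end{align*}
For $E'$, the coordinates on the forms of weight $a\le N$ have the positive weight $N+1-a$. By \eqref{q} and \eqref{br}, $\xi'$ is a homomorphism which commutes with $E'$, and $\Lv'$ is a subalgebra normalized by all $\xi'_x$. For $\phi$ of weight $a$ we have $[E',\sigma_\phi]=(a-N-1)\sigma_\phi$. This proves (a). Property (b) is clear, and so is (c) for $Z_1,\dots,Z_j$.

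Consider the function $\omega_0(w)$ on $W'$. It is annihilated by all $\wt\eta$, and by all $\sigma_\phi$ according to Lemma \ref{koszul}. The field $F$ maps it to itself, and $\tau_{q_x}$ maps it to $fq_x$. This gives (c) for $Z_{j+1}$.

For (d) take $o'=(o,0)$. If $\wt\eta+\sigma_\phi\in\Lv'$ vanishes at $o'$, then $\eta(o)=0$ and $\Delta_o\phi=0$. So $\eta=0$ and $\phi=0$. In particular $\dim\Lv'=\dim\Lv+\dim\Ood$, while $\dim W'=\dim W+\dim\Ood+1$ by Lemma \ref{koszul}.
\end{proof}

\begin{thm}\label{realize}
Every nilpotent Lie algebra $\Lh\ne0$ is a Cartan subalgebra of a solvable Lie algebra $\Lg=\Lh\ltimes\Lv$ which admits a left symmetric structure. More precisely, $\Lh$ is the Fitting null component of $\ad x_0$ in $\Lg$ for some $x_0\in\Lh$.
\end{thm}

\begin{proof}
Take the data of Proposition \ref{linear} for $j=n$. By (a), $\Lv$ is nilpotent and $\ad E$ is invertible on $\Lv$. So we can choose $t\ne0$ in $k$ such that $\ad(\xi_{x_0}+tE)$ is invertible on $\Lv$. The map $x\mapsto\xi_x+t\chi(x)E$ is a homomorphism, and it defines an action of $\Lh$ on $\Lv$. The semidirect product $\Lg=\Lh\ltimes\Lv$ is solvable, and $\Lh$ is the Fitting null component of $\ad x_0$. Being nilpotent, $\Lh$ is a Cartan subalgebra.

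The algebra $\Lg$ acts on $W$ by the affine vector fields $\xi_x+t\chi(x)E+\eta$, where $x\in\Lh$ and $\eta\in\Lv$. Suppose that such a field vanishes at $o$. Applying it to $f$ gives $\chi(x)=0$. Applying it to the $Z_i$ gives $\zeta_x(0)=0$, so $x\in kx_0$. Hence $x=0$, and then $\eta=0$ by (d). As $\dim\Lg=\dim W$, evaluation at $o$ is a bijection $c\colon\Lg\to W$.

Let $A_y$ be the linear part of the field belonging to $y\in\Lg$. Then $y\mapsto-A_y$ is a representation, and $c([y,y'])=A_{y'}c(y)-A_yc(y')$. Therefore $y\cdot y'=-c^{-1}(A_yc(y'))$ is a left symmetric structure on $\Lg$.
\end{proof}

\begin{cor}\label{solv}
There is a real solvable Lie algebra which admits a left symmetric structure, but no complete left symmetric structure. Equivalently, there is a simply connected solvable Lie group which has a left-invariant affine structure, but no complete one.
\end{cor}

\begin{proof}
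By Benoist \cite{BEN} there is a real nilpotent Lie algebra $\Lh$ of dimension $11$ with no left symmetric structure. Let $\Lg$ be obtained from $\Lh$ by Theorem \ref{realize}. By Lemma \ref{cartan}, a complete left symmetric structure on $\Lg$ would give a left symmetric structure on $\Lh$. For the translation to Lie groups see \cite{KIM,SEG}.
\end{proof}

\end{document}
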